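# M-THEORY ON NON-ORIENTABLE MANIFOLDS AND ITS ORIENTIFOLD DUALS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all closed non-orientable manifolds on which M-theory can be compactified to five or more dimensions with unbroken supersymmetry, and discuss their orientifold duals. Above five dimensions there are only the known flat examples. In five dimensions there are exactly 52 manifolds, of which 49 give $N=1$ supersymmetry: 23 are flat and 26 are $K3$ bundles over the Klein bottle. We compute the massless spectrum of these 49 models. None of the dual orientifolds needs D-branes.

## 1. Introduction

This paper concerns compactifications of M-theory on non-orientable manifolds and the related Type II orientifolds without open strings. Such backgrounds are allowed because a reflection, combined with a change of sign of the three-form $C$, is a symmetry of M-theory [2,3]. Dabholkar and Park [1] constructed a tadpole-free orientifold of Type IIB theory on a circle and related it to M-theory on the Klein bottle $K$. They pointed out that this finishes the list of Ricci-flat compactifications to nine dimensions.

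Later work has mostly kept sixteen supercharges. The two theories of [1] were shown to lie on different components of the nine-dimensional moduli space, and to coincide on a further circle [4]. The quotient $(T^5\times S^1)/\mathbf Z_2$ appears in [5], and a second non-orientable three-manifold in [6]. A freely acting orientifold with eight supercharges is given in [7]. Orientable relatives are studied in [8,9], and the holonomy groups of orientable manifolds with parallel spinors are classified in [10]. To our knowledge there has been no classification in the non-orientable case.

Down to two spacetime dimensions we show that the basic feature of the Klein bottle is universal. A non-orientable manifold of dimension $n\le9$ is supersymmetric if and only if its holonomy lies in $H_n\times\mathbf Z_2$. Here $\mathbf Z_2$ reflects a single direction, and $H_n$ acts on the other directions:

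$$H_{n\le4}=1,\quad H_5=H_6=SU(2),\quad H_7=SU(3),\quad H_8=G_2,\quad H_9=Spin(7).\tag{1.1}$$

The statement fails for $n=10$.

Down to five dimensions we obtain a complete list. The number of closed non-orientable supersymmetric $n$-manifolds, up to diffeomorphism, is

| $n$ | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|
| flat, 16 supercharges | 1 | 2 | 2 | 2 | 3 |
| flat, 8 supercharges | 0 | 0 | 0 | 0 | 23 |
| $K3$ bundles, 8 supercharges | 0 | 0 | 0 | 0 | 26 |

On each of them the supersymmetric metrics form one connected family, up to diffeomorphism. The first row is known [1,5,6]. The flat manifolds occur abstractly in the computer enumeration [11], but we derive them directly. Continuing the list to $n=7$ would require all Calabi–Yau threefolds $Z$ with a free involution, since each gives an example $(Z\times S^1)/\mathbf Z_2$.

We consider smooth manifolds without boundary and set $C=0$. Discrete three-form backgrounds are not classified. The classification does not rely on any duality conjecture.

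The plan is the following. Section two derives (1.1) and a formula for the spectrum. Section three treats flat manifolds, section four $K3$ bundles, and section five the orientifold duals. Flux quantization and tadpoles are checked in the Appendix.

## 2. Generalities about Non-orientable Backgrounds

### 2.1 Holonomy

Take spacetime to be $\mathbf R^{1,10-n}\times M$ with a product metric, where $M$ is closed, connected and non-orientable. Let $\Gamma_1,\dots,\Gamma_{10}$ be real symmetric $32\times32$ gamma matrices. The reflection along a unit vector $u\in\mathbf R^n$ acts on spinors as $u\cdot\Gamma$, and these matrices generate $Pin^+(n)$.

The fermions require a $Pin^+$ structure on $M$ [3], which lifts the holonomy group $H\subset O(n)$ to $\hat H\subset Pin^+(n)$. The unbroken supercharges are the spinors fixed by $\hat H$. We call $M$ supersymmetric if such a spinor exists for some metric and $Pin^+$ structure. The metric is then Ricci-flat. We use the standard facts about spinor orbits collected in [12].

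Let $n\le9$ and let $\epsilon$ be fixed by $\hat H$. The involution $\Gamma_1\cdots\Gamma_9$ commutes with $Pin^+(9)$, so we may take $\epsilon$ to be a unit vector in one of its 16-dimensional eigenspaces. The group $Spin(9)$ is transitive on the unit sphere of that space, and some unit spinor is fixed by $\Gamma_1$. Hence there is a unit vector $v\in\mathbf R^9$ with

$$(v\cdot\Gamma)\,\epsilon=\epsilon.\tag{2.1}$$

It is unique, because (2.1) implies $v_i=\epsilon^T\Gamma_i\epsilon$.

An element $\hat h\in Pin^+(n)$ covering $h\in O(n)$ satisfies $\hat h\,(u\cdot\Gamma)\,\hat h^{-1}=\det(h)\,(hu)\cdot\Gamma$. If it fixes $\epsilon$, uniqueness gives

$$hv=\det(h)\,v.\tag{2.2}$$

Some $h\in H$ has determinant $-1$, so $v$ lies in $\mathbf R^n$. Thus $v\cdot\Gamma$ belongs to $Pin^+(n)$. Every element of $\hat H$ is then $k$ or $k\,(v\cdot\Gamma)$, where $k\in Spin(n-1)$ fixes both $v$ and $\epsilon$. The stabilizer of a nonzero spinor in $Spin(n-1)$ lies in a conjugate of the group $H_n$ of (1.1). Therefore

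$$H\subset H_n\times\mathbf Z_2.\tag{2.3}$$

Conversely, $H_n\times\{1,v\cdot\Gamma\}$ maps isomorphically onto $H_n\times\mathbf Z_2$, so (2.3) defines a $Pin^+$ structure. On the singlets of $H_n$ the matrix $v\cdot\Gamma$ has both eigenvalues $\pm1$, since it anticommutes with $\Gamma_{10}$. So an invariant spinor exists.

The restriction $n\le9$ is needed. Intersect the quadric $\sum z_i^2=0$ in $\mathbf{CP}^7$ with a generic real sextic. Complex conjugation acts freely on this Calabi–Yau fivefold and reverses its orientation. The quotient has irreducible holonomy $SU(5)\rtimes\mathbf Z_2$. The generator of $\mathbf Z_2$ lifts to $\Gamma_2\Gamma_4\Gamma_6\Gamma_8\Gamma_{10}$, which squares to one and anticommutes with $\Gamma_1\cdots\Gamma_{10}$. It therefore fixes one of the two $SU(5)$ singlets, and the classical Killing spinor equation has a solution.

### 2.2 Five or more dimensions

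From now on $n\le6$. For $n\le4$ the holonomy is a single reflection. For $n=5,6$ the restricted holonomy lies in $SU(2)$. By the Cheeger–Gromoll theorem [13] the universal cover is then $\tilde X\times\mathbf R^{n-4}$, where $\tilde X$ is $\mathbf R^4$ or a hyperkähler $K3$. By (2.3) an element $\gamma$ of $\pi=\pi_1(M)$ acts as

$$\gamma(p,y,x)=\big(f_\gamma(p),\ w(\gamma)\,y+s_\gamma,\ x+t_\gamma\big).\tag{2.4}$$

Here $w=\pm1$ is the orientation character, and $f_\gamma$ preserves the three Kähler forms. The coordinate $x$ is absent for $n=5$.

Write an element of $H$ as $(g,w)$ with $g\in SU(2)$. The sixteen singlets of $SU(2)$ always give eight supercharges. The sixteen doublet components split into two eight-dimensional eigenspaces of $v\cdot\Gamma$. One of these contains invariants only if $g=1$ throughout $H$, and the other only if $g=w$ throughout $H$. In those two cases there are sixteen supercharges. In all others there are exactly eight.

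### 2.3 The massless spectrum

We shall find that eight supercharges occur only for $n=6$, with $M$ finitely covered by $X\times T^2$ and $X=T^4$ or $K3$. The massless fields are the invariant zero modes on the cover, with $C$ twisted by $w$.

The three self-dual harmonic forms on $X$ are invariant. Among the anti-self-dual ones, let $m_+$ be the multiplicity of the trivial character of $\pi$, and $m_-$ that of $w$. The odd cohomology of $T^4$ contains neither character when there are eight supercharges.

Let $\mu,\nu$ be spacetime indices and $i,j$ indices on $X$. The vectors are $g_{\mu x}$, $C_{\mu xy}$, the dual of $C_{\mu\nu y}$, and $m_-$ modes of $C_{\mu ij}$. The scalars are the two radii, $1+3m_+$ metric modes on $X$, $3+m_+$ modes of $C_{ijy}$, and $m_-$ modes of $C_{ijx}$.

Five-dimensional supergravity with $n_V$ vector multiplets and $n_H$ hypermultiplets has $n_V+1$ vectors and $n_V+4n_H$ scalars. Hence

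$$n_V=2+m_-,\qquad n_H=1+m_+.\tag{2.5}$$

## 3. Flat Compactifications

By Bieberbach's theorems, flat manifolds with isomorphic fundamental groups are affinely equivalent, and the flat metrics on each form a connected family. We denote the lattice of translations in $\pi$ by $\Lambda$.

### 3.1 Sixteen supercharges

Here $H=\mathbf Z_2$, and its generator reflects one or five directions. We recall the classification of [14]. The module $\Lambda$ is a sum of $p$ trivial, $q$ sign and $r$ regular representations. The extension class of $\pi$ lies in $H^2(\mathbf Z_2,\Lambda)=\mathbf Z_2^{\,p}$, and $\pi$ is torsion-free exactly when the class is nonzero. All nonzero classes are equivalent, so there is one manifold for each $(p,q,r)$ with $p\ge1$ and $p+q+2r=n$.

For $q+r=1$ we get $K\times T^{n-2}$ and, for $n\ge3$, $N_3\times T^{n-3}$. Here $N_3$ is the mapping torus of the exchange of the two circles of $T^2$. For $q+r=5$ the only solution with $n\le6$ is $(1,5,0)$. This is $(T^5\times S^1)/\mathbf Z_2$, with $-1$ on $T^5$ and a half-shift on the circle. We have obtained the first row of the table.

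### 3.2 Eight supercharges: general remarks

An element of $SU(2)$ with a real eigenvalue is $\pm1$. Outside the cases just treated, $\mathbf R^4$ therefore contains no line on which $H$ acts by $1$ or $w$. The projectors onto these two characters are rational with respect to $\Lambda$. Thus $L=\Lambda\cap\mathbf R^4$ has rank four, and the image $\Delta$ of $\pi$ in the isometries of $\mathbf R^{n-4}$ is crystallographic.

If $g\neq1$, then $f_\gamma$ has a fixed point. Since $\pi$ acts freely, any $\gamma$ whose image in $\Delta$ has a fixed point must have $g=1$. In particular the kernel of $\pi\to\Delta$ is $L$, and

$$M=(T^4\times\mathbf R^{n-4})/\Delta,\qquad T^4=\mathbf R^4/L,\tag{3.1}$$

with $g:\Delta\to SU(2)$ trivial on every reflection.

For $n=5$ the group $\Delta$ is infinite dihedral. It is generated by reflections, so $g$ is trivial and nothing new arises.

For $n=6$, $\Delta$ is one of the three plane groups whose point group is a single reflection. The base $\mathbf R^2/\Delta$ is a Klein bottle, an annulus or a Möbius strip. The splitting $\mathbf R^4\oplus\mathbf R^2$ is determined by $\pi$. We must therefore count affine actions of $\Delta$ on $T^4$, up to automorphisms of $\Delta$ and of the torus.

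Since $g$ preserves $L$, its order is 1, 2, 3, 4 or 6. For each order the action on $L$ is unique, because $\mathbf Z[i]$ and $\mathbf Z[\omega]$ are principal ideal domains, where $\omega=e^{2\pi i/3}$. On the three anti-self-dual forms $g$ acts by its image in $SO(3)$, which gives $m_\pm$.

### 3.3 Klein bottle base

In this case

$$\Delta=\langle a,b\mid bab^{-1}=a^{-1}\rangle,\tag{3.2}$$

where $a$ translates $y$, and $b$ reflects $y$ and translates $x$. The automorphisms of $\Delta$ are

$$a\to a^{\pm1},\qquad b\to a^kb^{\pm1}.\tag{3.3}$$

The group acts freely on the plane, so every action on $T^4$ is allowed.

Put $A=g(a)$ and $B=g(b)$. The shifts accompanying $A$ and $B$, modulo a change of origin, form $H^1(\Delta,T^4)$. The groups $H^0$ and $H^2$ of $\Delta$ with coefficients in $\mathbf R^4$ vanish, and so does $H^1$ because $\chi(K)=0$. Poincaré duality on $K$ then gives

$$H^1(\Delta,T^4)=H^2(\Delta,L)=L\big/\big((1-A)L+(1+B)L\big).\tag{3.4}$$

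If $A=1$, then $B$ has order 3, 4 or 6, since $B=\pm1$ gives sixteen supercharges. If $A=-1$, we can replace $B$ by $-B$ using (3.3), and take its order to be 1, 3 or 4. In these cases the centralizer $GL(4,\mathbf Z)$, $GL(2,\mathbf Z[\omega])$ or $GL(2,\mathbf Z[i])$ is transitive on the nonzero elements of (3.4). There is one manifold if (3.4) vanishes and two otherwise.

If $A\ne\pm1$, regard $A$ and $B$ as unit quaternions. The relation $BAB^{-1}=A^{-1}$ forces $B$ to be imaginary and orthogonal to the axis of $A$, so we may take $B=j$. Then $L$ is a fractional left ideal of the ring $\mathbf Z[A,j]$.

For $A$ of order 3 or 6 this ring is an orthogonal sum of two hexagonal lattices. Its covering radius is $\sqrt{2/3}<1$, so it is Euclidean and $L$ is unique. The group (3.4) vanishes. For order 6, $1-A$ is a unit, and for order 3 the denominator contains both $3L$ and $2L$.

For $A=i$ the ring is $\mathcal O=\mathbf Z[i,j]$, which lies in the Euclidean ring $\mathcal O'$ of Hurwitz quaternions. The two-sided ideal $P=(1+i)\mathcal O'$ is contained in $\mathcal O$, and $\mathcal O'/P=\mathbf F_4$. After a right multiplication we may assume $\mathcal O'L=\mathcal O'$. Then $L\supset PL=P$, so $L/P$ is either $\mathbf F_4$ or one of its three lines. Right multiplication by a unit of order three permutes these lines, so $L\cong\mathcal O'$ or $\mathcal O$. In both cases the denominator of (3.4) is $P$. The same unit permutes the nonzero elements of $\mathcal O'/P$, and each lattice gives two manifolds.

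Altogether there are sixteen manifolds:

| order of $A$ | order of $B$ | group (3.4) | manifolds | $(n_V,n_H)$ |
|---|---|---|---|---|
| 1 | 3 | $0$ | 1 | (2,2) |
| 1 | 4 | $\mathbf Z_2^2$ | 2 | (4,2) |
| 1 | 6 | $\mathbf Z_3^2$ | 2 | (2,2) |
| 2 | 1 | $\mathbf Z_2^4$ | 2 | (2,4) |
| 2 | 3 | $0$ | 1 | (2,2) |
| 2 | 4 | $\mathbf Z_2^2$ | 2 | (4,2) |
| 3 | 4 | $0$ | 1 | (3,1) |
| 6 | 4 | $0$ | 1 | (3,1) |
| 4 | 4 | $\mathbf Z_2$ | 2 | (3,1) |
| 4 | 4 | $\mathbf Z_2^2$ | 2 | (3,1) |

They are distinct, since the rows are not related by (3.3) and a zero class is never equivalent to a nonzero one.

### 3.4 Annulus and Möbius base

Now $\Delta$ contains reflections. Each acts on $T^4$ as a translation of order two, and $M$ is smooth exactly when these translations are nonzero.

For the annulus, $\Delta$ is generated by two reflections $r_1,r_2$ and a central translation $t$. We need $B=g(t)\neq1$, and we put the origin at a fixed point of $t$. The reflections act by half-periods $u_1,u_2\ne0$ with $Bu_i=u_i$. There are no such half-periods if $B$ has order 3 or 6. For orders 2 and 4 they are the nonzero vectors of $\mathbf F_2^4$ and $\mathbf F_2^2$, on which the centralizer of $B$ acts as the full linear group. The only invariant is whether $u_1=u_2$. This gives four manifolds.

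For the Möbius strip, $\Delta=\langle r,b\mid r^2=1,\ rb^2=b^2r\rangle$. We need $B=g(b)\ne1$, and $r$ acts by a half-period $u\neq0$ with $B^2u=u$. Orders 3 and 6 are again impossible. For $B=-1$ all choices of $u$ are equivalent. For order 4 the nonzero vectors of $(\mathbf Z[i]/2)^2$ form two orbits, according to whether $Bu=u$. This gives three manifolds.

For both bases $m_-=0$, because a reflection has $g=1$ and $w=-1$. The spectrum is $(2,4)$ for $B=-1$ and $(2,2)$ for order 4. The number of flat manifolds with eight supercharges is $16+4+3=23$.

## 4. Compactifications with $K3$ Fibre

### 4.1 General remarks

The isometries of $X=K3$ that preserve the three Kähler forms make up a finite group of symplectic automorphisms. Conversely, every finite symplectic group preserves a hyperkähler metric. We need the following results, in which $D_k$ and $Q_k$ are the dihedral and binary dihedral groups of order $k$.

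1. A symplectic automorphism of finite order has order at most 8. For orders $2,\dots,8$ it has $8,6,4,4,2,3,2$ fixed points, and this number is its trace on $H^*(X)$ [15,16].

2. The abelian symplectic groups are $\mathbf Z_N$ with $N\le8$, $\mathbf Z_2^2$, $\mathbf Z_2^3$, $\mathbf Z_2^4$, $\mathbf Z_2\times\mathbf Z_4$, $\mathbf Z_2\times\mathbf Z_6$, $\mathbf Z_3^2$ and $\mathbf Z_4^2$ [15].

3. The groups $D_6$, $D_8$, $D_{10}$, $D_{12}$, $Q_{12}$, $\mathbf Z_3\times D_6$, $A_4$, $\mathbf Z_3\times A_4$, $\mathbf Z_5\rtimes\mathbf Z_4$ and $\mathbf Z_7\rtimes\mathbf Z_3$ all act symplectically [16,17].

4. A finite symplectic group acts faithfully on $H^2(X,\mathbf Z)$. Its image is unique up to conjugation by an isometry, unless the group is $Q_8$, the binary tetrahedral group, $S_5$, $L_2(7)$ or $A_6$. For $Q_8$ there are exactly two conjugacy classes [18].

Let $\mu(G)$ be the dimension of the $G$-invariant part of $H^*(X)$. By item 1 it is the average of the traces.

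Every $f_\gamma$ in (2.4) has a fixed point, and only finitely many $f_\gamma$ occur. So $\pi$ acts faithfully, discretely and freely on $\mathbf R^{n-4}$. This is impossible for $n=5$, where a reflection has a fixed point. For $n=6$ it forces $\pi$ to be the group (3.2). Thus

$$M=(K3\times\mathbf R^2)/\Delta\tag{4.1}$$

is specified by two automorphisms with $BAB^{-1}=A^{-1}$. Write $G=\langle A,B\rangle$, and let $m$ be the order of $A$.

Two such pairs whose actions on $H^2(X,\mathbf Z)$ are conjugate lie in one connected family. By the Torelli theorem [19], the invariant hyperkähler structures correspond to orthogonal triples of equal positive norm in $H^2(X,\mathbf R)^G$ that are not orthogonal to any class of square $-2$. The excluded loci have codimension three. The space of triples therefore has two components, and these are exchanged by $-1$, which commutes with $G$.

Conversely, the action of $\pi_1(M)$ on $H^2$ of the universal cover is a topological invariant. It remains to count the actions on the lattice modulo (3.3).

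### 4.2 Abelian monodromy

The group $G$ is abelian exactly when $m\le2$. For $m=1$ it is $\mathbf Z_N$ with $1\le N\le8$. For $m=2$, item 2 leaves

$$\mathbf Z_2,\quad\mathbf Z_4,\quad\mathbf Z_6,\quad\mathbf Z_8,\quad\mathbf Z_2^2,\quad\mathbf Z_2\times\mathbf Z_4,\quad\mathbf Z_2\times\mathbf Z_6.$$

### 4.3 Non-abelian monodromy

For $m\ge3$ the order $k$ of $B$ is even, and $\langle A,B^2\rangle$ is abelian. The intersection $\langle A\rangle\cap\langle B\rangle$ is central, so it has order at most two and lies in $\langle B^2\rangle$.

Suppose first that the intersection is trivial. Then $\mathbf Z_m\times\mathbf Z_{k/2}$ must appear in item 2.

- For $k=2$ we get $D_{2m}$. The groups $D_{14}$ and $D_{16}$ would have $\mu=7$, which exceeds the value $\mu=6$ of their subgroups $\mathbf Z_7$ and $\mathbf Z_8$. So $m=3,4,5,6$.
- For $k=4$ we need $m=3,4$ or 6. The first gives $Q_{12}$, and the other two are excluded below.
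- For $k=6$ we need $m=3$, which gives $\mathbf Z_3\times D_6$.
- For $k=8$ we need $m=4$. But then $\langle A^2,B\rangle=\mathbf Z_2\times\mathbf Z_8$, which is not allowed.

Let $k=4$ and $m=4$ or 6. The $m$ elements $A^jB$ square to $B^2$, so each fixes four of the eight fixed points of $B^2$. The stabilizer of a point embeds in $SU(2)$ and has at most one involution. It therefore cannot contain both $B^2$ and $A^{m/2}$.

For $m=4$ the four fixed sets would then be disjoint, which is impossible. For $m=6$ only sets with $j$ of equal parity can meet. Each of the eight points would lie in three of them and be fixed by $A^2$. But $A^2$ has only six fixed points.

Suppose next that the intersection has order two. Then $m$ is even and $k=4$ or 8. For $k=4$ we get $Q_8$, $Q_{12}$ and $Q_{16}$, with $m=4,6,8$. For $k=8$ the abelian group $\langle A,B^2\rangle$ has order $2m$ and contains $B^2$ and $A$, of orders 4 and $m$. Item 2 allows only $m=4$. This gives the modular group $M_{16}$ of order sixteen.

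We now have $8+7+10=25$ candidates for the pair $(G,m)$. Items 2 and 3, together with the examples below, show that all of them occur.

### 4.4 Equivalences and spectra

Fix $(G,m)$ and an action of $G$. Modulo (3.3), a pair $(A,B)$ is determined by $A^{\pm1}$ and by a generator of the cyclic group $G/\langle A\rangle$, taken up to inversion.

The generator is ambiguous only for $m=1$ and $G=\mathbf Z_5,\mathbf Z_7,\mathbf Z_8$. The element $A^{\pm1}$ is ambiguous only for

$$\mathbf Z_2^2,\quad\mathbf Z_2\times\mathbf Z_6,\quad\mathbf Z_2\times\mathbf Z_4,\quad D_{10},\quad Q_8,\quad Q_{16}.$$

We show that in each case the choices are conjugate in a larger symplectic group, so that they give the same manifold. By item 4 it suffices to exhibit one example for each action.

For $\mathbf Z_5$ and $D_{10}$ the larger group is $\mathbf Z_5\rtimes\mathbf Z_4$, and for $\mathbf Z_7$ it is $\mathbf Z_7\rtimes\mathbf Z_3$. For $\mathbf Z_2^2$ it is $A_4$, and for $\mathbf Z_2\times\mathbf Z_6$ it is $\mathbf Z_3\times A_4$.

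On the Fermat quartic $\sum x_i^4=0$ consider the matrices

$$\alpha=\begin{pmatrix}0&i\\1&0\end{pmatrix}\oplus\begin{pmatrix}i&0\\0&1\end{pmatrix},\qquad\beta=\mathbf 1\oplus\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad\kappa={\rm diag}(1,-1,1,-1).$$

They preserve the polynomial and have unit determinant, so they are symplectic. As projective transformations, $\alpha$ has order eight and

$$\beta\alpha\beta^{-1}=\alpha^{-1},\qquad\beta^2=\alpha^4,\qquad\kappa\alpha\kappa=\alpha^5,\qquad\kappa\beta\kappa=\beta^{-1}.$$

Thus $\langle\alpha,\beta\rangle=Q_{16}$ and $\langle\alpha,\kappa\rangle=M_{16}$. Conjugation by $\kappa$ removes the ambiguity for $\mathbf Z_8$ and $Q_{16}$. Conjugation by $\alpha$ exchanges $\kappa$ and $\kappa\alpha^4$, the two choices of $A$ in $\langle\alpha^2,\kappa\rangle=\mathbf Z_2\times\mathbf Z_4$.

For $Q_8$ we need two examples. The first is the double plane

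$$z^2=x_1x_2(x_1^4-x_2^4)+x_3^6.$$

The binary tetrahedral group acts symplectically on $(x_1,x_2)$ and permutes the three cyclic subgroups of order four in $Q_8$. Here $Q_8$ has two fixed points.

The second is the quartic

$$\Phi(x_1,x_2)+\Phi(x_3,x_4)=0,\qquad\Phi(x_1,x_2)=x_1^4+2\sqrt{-3}\,x_1^2x_2^2+x_2^4,$$

with $Q_8$ acting on $(x_1,x_2)$. It has four fixed points. The tetrahedral form $\Phi$ is preserved by a scalar multiple $s$ of a tetrahedral element of order three. Then $s\oplus s^{-1}$ is symplectic and permutes the three cyclic subgroups.

The number of fixed points is a deformation invariant, so these are the two actions of item 4. Each $(G,m)$ therefore gives one manifold, except $Q_8$, which gives two. The total is 26.

The orientation-preserving elements of $\Delta$ map onto $G_0=\langle A,B^2\rangle$. Five classes in $H^*(X)$ are always invariant, so $m_+=\mu(G)-5$ and $m_++m_-=\mu(G_0)-5$. Equation (2.5) becomes

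$$n_V=2+\mu(G_0)-\mu(G),\qquad n_H=\mu(G)-4.\tag{4.2}$$

Averaging the traces of item 1 gives the following spectra.

| $m$ | $G$ and $(n_V,n_H)$ |
|---|---|
| 1 | $1$: (2,20); $\mathbf Z_2$: (10,12); $\mathbf Z_3$: (2,8); $\mathbf Z_4$: (8,6); $\mathbf Z_5$: (2,4); $\mathbf Z_6$: (6,4); $\mathbf Z_7$: (2,2); $\mathbf Z_8$: (6,2) |
| 2 | $\mathbf Z_2$: (2,12); $\mathbf Z_4$: (8,6); $\mathbf Z_6$: (2,4); $\mathbf Z_8$: (6,2); $\mathbf Z_2^2$: (6,8); $\mathbf Z_2\times\mathbf Z_4$: (6,4); $\mathbf Z_2\times\mathbf Z_6$: (4,2) |
| 3 | $D_6$: (4,6); $Q_{12}$: (4,2); $\mathbf Z_3\times D_6$: (4,2) |
| 4 | $D_8$: (3,5); $Q_8$, two manifolds: (5,3); $M_{16}$: (5,1) |
| 5 | $D_{10}$: (2,4) |
| 6 | $D_{12}$: (2,4); $Q_{12}$: (4,2) |
| 8 | $Q_{16}$: (3,1) |

This completes the classification.

## 5. Orientifold Duals

Compactify on one more circle and regard it as the M-theory circle. An orientation-reversing isometry combined with $C\to-C$ becomes, in Type IIA theory, the same isometry combined with worldsheet parity $\Omega$ [1,20]. M-theory on $M\times S^1$ is therefore Type IIA theory on the orientation double cover of $M$, projected by $(1+\Omega\sigma)/2$. Here $\sigma$ is the deck transformation.

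Each manifold in our list thus gives a supersymmetric theory of closed unoriented strings. The 49 manifolds with eight supercharges give four-dimensional $N=2$ orientifolds with $n_V+1$ vector multiplets and $n_H$ hypermultiplets.

Some of them have a Type IIB description in one more dimension. Suppose that

$$M=(Y\times S^1)/\mathbf Z_2,\tag{5.1}$$

where $\mathbf Z_2$ reflects the circle and acts on $Y$ by a free orientation-preserving involution $\tau$. T-duality on the circle turns $\Omega\sigma$ into $\Omega\tau$. The dual circle is a spectator and can be decompactified, leaving Type IIB theory on $Y$ projected by $(1+\Omega\tau)/2$. For $Y=S^1$ this is the nine-dimensional model of [1]. As in that case [4], the equivalence with M-theory on $M$ holds after both theories are put on a circle.

We can list all supersymmetric five-dimensional orientifolds of this form. The sum and difference of the two supersymmetry parameters are spinors on $Y/\tau$, so this five-manifold has holonomy in $SU(2)$. By the arguments of sections 3.2 and 4.1, it is $T^5$ or a mapping torus of an automorphism $B$. For fibre $K3$ there are eight choices of $B$, and for fibre $T^4$ there are four.

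The double cover $Y$ is specified by a nonzero class in $H^1(Y/\tau,\mathbf Z_2)$. This class is unique up to diffeomorphism, except for fibre $T^4$ and $B$ of order 2 or 4. In those two cases it may or may not vanish on the fibre, and the second option gives the annulus models with $u_1=u_2$. There are thus $1+8+6=15$ such orientifolds. Two have sixteen supercharges and thirteen have $N=1$ supersymmetry. The model of [7] has fibre $T^4$ and $B$ of order four.

The Type IIB description gives an independent count of states for the $K3$ models with $A=1$. Each anti-self-dual form on $K3$ contributes a six-dimensional hypermultiplet that is even under $\Omega$ and a tensor multiplet that is odd. One further multiplet of each kind always survives [1]. Projecting by $\Omega B$ leaves $1+m_+$ hypermultiplets and $1+m_-$ tensor multiplets, which on the circle give $2+m_-$ vector multiplets. This agrees with (2.5).

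For $B$ of order two the spectrum $(10,12)$ is the circle reduction of the closed-string model of [1], with nine tensor multiplets and twelve hypermultiplets. The present list thus connects the six-dimensional and nine-dimensional closed-string constructions of that paper.

## Appendix A. Flux Quantization and Tadpoles

The four-form flux of M-theory is half of a $w$-twisted integral lift of the Stiefel–Whitney class $w_4$ [3,21]. The choice $C=0$ therefore requires $w_4(M)=0$.

A $Pin^+$ manifold has $w_2=w_3=0$. For $n\le7$ the fourth Wu class vanishes, which gives $w_4=w_1^4$. For the bundles over $K$, and for $(T^5\times S^1)/\mathbf Z_2$, the class $w_1$ is pulled back from a surface or a circle, so $w_1^4=0$. In the remaining cases $g$ is trivial or factors through $\mathbf Z$. The tangent bundle is then the orientation line plus a trivial bundle, and again $w_4=0$.

We turn to the worldsheet Klein bottle. View the Type IIA orientifold as a quotient of the universal cover by $\pi$, with each orientation-reversing element $h$ accompanied by $\Omega$. Every such $h$ translates by a nonzero vector $\xi_h$ along the flat directions that it leaves invariant. For flat $M$ this holds because $h$ has no fixed point, and for the $K3$ bundles because $h$ translates $x$.

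The crosscap for $h$ identifies opposite points of the string by $h$. The state exchanged in the tree channel is therefore twisted by $h^2$ and stretched by $2\xi_h$. The rotational part of $h^2$ lies in $SU(2)$, so it makes a non-negative contribution to the mass. Hence

$$M^2\ \ge\ \frac{|\xi_h|^2}{(\pi\alpha')^2}.\tag{A.1}$$

In the loop channel the same bound follows from Poisson resummation of the momenta along the $d$ invariant directions:

$$\sum_p e^{ip\cdot\xi_h}\,e^{-\pi t\alpha'p^2}\ \propto\ t^{-d/2}\sum_\ell e^{-|\xi_h+\ell|^2/4\pi\alpha't}.\tag{A.2}$$

Here $\ell$ runs over the projected translation lattice, and $\xi_h+\ell$ never vanishes because it is the shift of another orientation-reversing element. The sum vanishes exponentially as $t\to0$. No massless field is exchanged, so there are no tadpoles and no D-branes are required.
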